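\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Kb{\mathbf{K}}
\def\kb{\mathbf{k}}
\def\Oc{\mathcal{O}}
\def\Zb{\mathbf{Z}}
\def\U{\boldsymbol{\mathcal{E}}}
\def\Hb{\mathbf{H}}
\def\Lb{\mathbf{L}}
\def\Mb{\mathbf{M}}
\def\Sym{\boldsymbol{\Lambda}}
\def\ub{\mathbf{u}}
\def\hb{\mathbf{h}}
\def\f{\mathbf{f}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\taut{\boldsymbol{\tau}}
\def\Hi{\mathrm{Hilb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1.}}

\title[Verma modules and Hilbert schemes]{Verma modules of the elliptic
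Hall algebra and the K-theory of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schiffmann and Vasserot proved that the tautological correspondences between
Hilbert schemes of the plane generate, in localized equivariant $K$-theory,
a copy of the elliptic Hall algebra. We give a short proof which uses no
double affine Hecke algebra, no shuffle algebra and no Drinfeld presentation.
We obtain the action by recognizing the $K$-theory as a simple quotient of a
Verma module, and we prove that it is faithful by setting $qt=1$. The
description in terms of Macdonald polynomials follows.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction and notation}

\para{0.1} By the work of Nakajima \cite{Nak1} and Grojnowski \cite{Groj},
correspondences between the Hilbert schemes $\Hi_n$ of points in
$\mathbb{A}^2$ make the sum of their cohomology groups into a Fock space.
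In $K$-theory a larger algebra appears. Let $T=(\C^*)^2$, let
$\Kb=\C(q^{1/2},t^{1/2})$, and put
$$\Lb_\Kb=\bigoplus_{n\geqslant0}K^T(\Hi_n)\otimes_{\C[q^{\pm1},t^{\pm1}]}\Kb.$$
Let $\Hb_\Kb$ be the convolution algebra generated by the tautological
classes on the nested Hilbert schemes $Z_{n+1,n}$, $Z_{n,n}$, $Z_{n,n+1}$.
Let $\U_c$ be the elliptic Hall algebra of Burban and Schiffmann \cite{BS},
with generators $\ub_{r,d}$ and central charge $c=(1,q^{1/2}t^{1/2})$.
(With trivial central charge, this algebra serves in \cite{SV} as the
definition of the spherical DAHA of $GL_\infty$.) Our purpose is to give a
simpler proof of the main theorem of \cite{SV}.

\begin{theo}[Schiffmann--Vasserot]\label{T:intro}\leavevmode
\begin{enumerate}
\item[(a)] There is an algebra isomorphism $\Omega:\U_c\to\Hb_\Kb$, given on
generators in Theorem~\ref{T:main} below.
\item[(b)] The $\U_c$-module $\Lb_\Kb$ is the standard representation on the
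ring of symmetric functions $\Sym_\Kb=\Kb[p_1,p_2,\dots]$. More precisely,
there is an isomorphism $\Lb_\Kb\simeq\Sym_\Kb$ which takes the fixed point
classes to multiples of the Macdonald polynomials $P_\lambda(q,t^{-1})$,
takes the $\ub_{0,l}$ to the Macdonald operators with eigenvalues
\eqref{E:h0}, and under which, for $l\geqslant1$,
$$\ub_{l,0}=(-1)^{l-1}\frac{t^{l/2}}{1-q^l}\,p_l,\qquad
\ub_{-l,0}=(-1)^{l}\frac{l\,q^{l/2}}{1-t^l}\,\frac{\partial}{\partial p_l}.$$
\end{enumerate}
\end{theo}

\para{0.2} There are two difficulties in (a). The first is to show that the
operators which add a point satisfy, among themselves, all the relations of
$\U_c$, and likewise for those which remove a point. The second is to show
that $\Omega$ is injective.

In \cite{SV} the first difficulty is handled through the Pieri rule and the
comparison of $\U_c$ with a stable limit of spherical DAHAs \cite{SV1}.
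Injectivity is deduced from the faithfulness of Cherednik's polynomial
representations and a triangular decomposition of $\Hb_\Kb$. Another route
was opened by Feigin and Tsymbaliuk \cite{FT}, see also \cite{Ts}. One checks
quadratic and cubic relations in the fixed point basis, and then applies
Schiffmann's theorem \cite{S} that these relations suffice. One may instead
pass through the isomorphism with a shuffle algebra, as in the work of
Negu\c{t} \cite{N1,N2}. These routes construct the action, and its
faithfulness on $\Lb_\Kb$ needs a further argument.

In our proof \emph{no relation among the operators adding a point, or among
those removing a point, is ever checked}. The commutators between operators
of different kinds already force $\Lb_\Kb$ to be a quotient of a Verma module
of $\U_c$. Injectivity is then proved for the whole algebra at once. At
$qt=1$, widely spaced rows of a partition move independently, and $N$ such
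rows detect a monomial with $N$ factors.

The only result on $\U_c$ which we quote is the monomial basis of \cite{BS},
on which the proofs above also rest. From geometry we use localization and
the tangent spaces of $\Hi_n$ and $Z_{n,n+1}$. Macdonald polynomials enter
only in (b), as eigenvectors of the first Macdonald operator. No result of
\cite{SV} is used.

Several ideas are borrowed. Section~4.3 adapts the classical proof that a
simple highest weight module is determined by its highest weight
\cite[Chapter~9]{Kac}. For the present algebra, such modules were studied in
\cite{Miki,FFJMM}. The residue computation of Sections~4.1 and 4.2 is a
version of those in \cite{VV,Nak2} and \cite[Section~8]{SV}. Degeneration to
difference operators is used in \cite{Ts,BT} to prove faithfulness on a sum
of modules of all ranks, whereas we need it on the single module $\Lb_\Kb$.
Partitions with distant pieces appear in \cite[Section~4.6]{SV}, and rows are
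treated as tensor factors in \cite{FFJMM}. The vertex operator realization
in Section~5 is that of \cite{FHHSY}.

\para{0.3} Sections~1 and 2 gather what we need about $\U_c$ and about
Hilbert schemes. Section~3 defines $\Hb_\Kb$ and states part (a) precisely.
Part (a) is proved in Section~4, and part (b) in Section~5.

\para{0.4} For $l\neq0$ and $n\geqslant1$ put
$$v=q^{1/2}t^{1/2},\qquad M_l=(1-q^l)(1-t^l),\qquad M=M_1,$$
\begin{equation}\label{E:alpha}
\alpha_n=(1-v^{2n})M_{-n}/n=-(1-v^{-2n})M_n/n.
\end{equation}
Let $X=\sum_m n_m m$ be an integral combination of Laurent monomials in $q,t$.
We write $X^*=X(q^{-1},t^{-1})$, so that $qtM^*=M$. If $X$ has no constant
term, we write $\Lambda(X)=\prod_m(1-m)^{n_m}$.

The box in row $i$ and column $j$ of a partition has \emph{weight}
$q^{j-1}t^{i-1}$ and \emph{content} $j-i$. We write $\mu\nearrow\lambda$ if
$\lambda$ is obtained by adding one box to $\mu$, and we denote the weight of
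that box by $\chi_{\lambda/\mu}$. Let $B_\lambda$ be the sum of the weights of
the boxes of $\lambda$. Let $A_\lambda$ and $R_\lambda$ be the sets of weights
of its addable and removable boxes. These boxes, taken together, have pairwise
distinct contents. Summing row by row gives
\begin{equation}\label{E:D}
D_\lambda:=1-MB_\lambda=\sum_{a\in A_\lambda}a-\sum_{b\in R_\lambda}qtb.
\end{equation}
Taking the rank and the determinant of this virtual character, we get
\begin{equation}\label{E:det}
\#A_\lambda=\#R_\lambda+1,\qquad
\prod_{a\in A_\lambda}a=\prod_{b\in R_\lambda}qtb.
\end{equation}

Finally, $\Oc\subset\Kb$ is the localization of $\C[q^{\pm1/2},t^{\pm1/2}]$ at
the prime $(v-1)$. It is a discrete valuation ring with residue field
$\kb=\C(q^{1/2})$, and a bar denotes reduction modulo $v-1$. Each $\alpha_n$
generates the maximal ideal. The weight of a box of content $j$ reduces
to $q^j$.

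\section{The elliptic Hall algebra and its Verma modules}

\para{1.1} Put $\Zb^*=\Z^2\setminus\{0\}$. The \emph{rank} of $\x=(r,d)$
is $r$. For non-collinear $\x,\y$ of ranks $r,r'$ set
$$m(\x,\y)=\epsilon\,\frac{|r|+|r'|-|r+r'|}{2},\qquad
\epsilon=\begin{cases}\sgn(r)&\text{if }\det(\x,\y)>0,\\
\sgn(r')&\text{if }\det(\x,\y)<0.\end{cases}$$

\noindent\textbf{Definition.} The $\Kb$-algebra $\U_c$ has generators
$\ub_\x$, $\x\in\Zb^*$, and the following relations.
\begin{enumerate}
\item[(i)] If $\x,\y$ are collinear and $\x+\y\neq0$, then
$[\ub_\y,\ub_\x]=0$. For $\x=(r,d)$,
$$[\ub_{-\x},\ub_\x]=(v^r-v^{-r})/\alpha_{\gcd(r,d)}.$$
\item[(ii)] If $\x,\y$ are not collinear, $\x$ is primitive, and no lattice
point is interior to the triangle with vertices $0,\x,\x+\y$, then
$$\alpha_1[\ub_\y,\ub_\x]=\sgn(\det(\x,\y))\,v^{m(\x,\y)}\,\theta_{\x+\y}.$$
\end{enumerate}
Here $\sum_{n\geqslant0}\theta_{n\z}s^n=
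\exp\big(\sum_{n\geqslant1}\alpha_n\ub_{n\z}s^n\big)$ for each primitive $\z$.

\medskip

This is the presentation of \cite[Section~1.1]{SV}, with $\sigma=q^{-1}$,
$\bar\sigma=t^{-1}$ and $\boldsymbol{\kappa}_{r,d}=v^r$. The algebra is graded
by the rank. We call \emph{cross relations} the following cases of (i)
and (ii):
\begin{equation}\label{E:R1}
[\ub_{0,k},\ub_{0,l}]=0,\qquad
[\ub_{0,k},\ub_{\pm1,l}]=\pm\sgn(k)\,\ub_{\pm1,k+l},
\end{equation}
\begin{equation}\label{E:R2}
\alpha_1[\ub_{-1,k},\ub_{1,l}]=
\begin{cases}
v\,\theta_{0,k+l}&\text{if }k+l>0,\\
v-v^{-1}&\text{if }k+l=0,\\
-v^{-1}\theta_{0,k+l}&\text{if }k+l<0.
\end{cases}
\end{equation}

\para{1.2} The other generators are reached by induction on the rank, along
the minimal paths of \cite[Section~5.5]{S}.

\begin{lem}\label{L:split}
Let $\z$ have rank $r$, with $|r|\geqslant2$. There are non-collinear $\x,\y$
with $\x+\y=\z$, both of rank strictly between $0$ and $r$, such that
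$$\ub_\z=\beta_\z[\ub_\y,\ub_\x]+(v-1)P_\z.$$
Here $\beta_\z\in\Oc^\times$, and $P_\z$ is a polynomial over $\Oc$ in
generators of rank strictly between $0$ and $r$. In particular, the
subalgebra generated by the $\ub_{\pm1,l}$, for a fixed sign, contains all
$\ub_{r,d}$ with $\pm r>0$.
\end{lem}

\begin{proof}
Among the lattice points off the line $\mathbb{R}\z$ whose rank is strictly
between $0$ and $r$, choose $\x$ closest to that line. Put $\y=\z-\x$.
A lattice point interior to the triangle $0,\x,\z$, or to the segment
$[0,\x]$, would be a closer such point. So (ii) applies, and gives
$\alpha_1[\ub_\y,\ub_\x]=\pm\theta_\z$. Write $\z=n\z_0$ with $\z_0$
primitive. Then $\theta_\z-\alpha_n\ub_\z$ is a rational combination of
products of at least two factors $\alpha_j\ub_{j\z_0}$ with $0<j<n$.
Divide by $\alpha_n$, and recall that each $\alpha_j$ lies in
$(v-1)\Oc^\times$.
\end{proof}

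\para{1.3} Order $\Zb^*$ by the argument, taken in $(-\pi/2,3\pi/2]$, and by
length on each ray. Thus the vectors of positive rank come first, then the
$(0,l)$ with $l>0$, and then the remaining ones, which form a set $\Zb^-$.
A monomial $\ub_{\x_1}\cdots\ub_{\x_n}$, $n\geqslant0$, is \emph{ordered} if
$\x_1\leqslant\dots\leqslant\x_n$. The basis of convex paths and the
triangular decomposition of \cite[Sections~5 and 6]{BS} read as follows, once
the center introduced in \cite[Section~6.4]{BS} is specialized.

\begin{theo}[Burban--Schiffmann]\label{T:BS}
The ordered monomials form a basis of $\U_c$. Those with all indices in
$\Zb^-$ form a basis of the subalgebra $\U^-$ generated by the $\ub_\x$,
$\x\in\Zb^-$.
\end{theo}

\begin{lem}\label{L:verma}
For any scalars $\xi_l\in\Kb$, $l\neq0$, there is a graded $\U_c$-module
$\Mb$ generated by a nonzero vector $w$ of degree $0$ such that
$\ub_{-1,k}w=0$ and $\ub_{0,l}w=\xi_lw$ for all $k,l$.
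\end{lem}

\begin{proof}
By Lemma~\ref{L:split} and \eqref{E:R1}, the subalgebra $\U^-$ is stable under
commutators with the $\ub_{0,l}$. Hence
$\U^{\leqslant}=\Kb[\ub_{0,1},\ub_{0,2},\dots]\cdot\U^-$ is a subalgebra.
By Theorem~\ref{T:BS}, the ordered monomials in the generators of rank
$\leqslant0$ form a basis of it. So its part of rank $0$ is the polynomial
ring in the $\ub_{0,l}$, and it has a character which sends $\ub_{0,l}$ to
$\xi_l$ and vanishes in negative rank. The same theorem shows that $\U_c$ is
a nonzero free right $\U^{\leqslant}$-module. Take
$\Mb=\U_c\otimes_{\U^{\leqslant}}\Kb$ and $w=1\otimes1$.
\end{proof}

\section{Hilbert schemes and their fixed points}

\para{2.1} Let $T$ act on $S=\C[x,y]$ so that $x,y$ have characters $q,t$.
The smooth variety $\Hi_n$ parametrizes the ideals $I\subset S$ of
codimension $n$. Its tangent space at $I$ is $\Hom_S(I,S/I)$, and its
tautological bundle $\taut_n$ has fiber $S/I$. The fixed points are the
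monomial ideals $I_\lambda$ with $|\lambda|=n$, labeled so that $S/I_\lambda$
has character $B_\lambda$.

The pairs $J\subset I$ form a subvariety
$Z_{n+1,n}\subset\Hi_{n+1}\times\Hi_n$, carrying a line bundle
$\taut_{n+1,n}$ with fiber $I/J$. Exchanging the factors gives $Z_{n,n+1}$
and $\taut_{n,n+1}$. By \cite{Cheah}, $Z_{n+1,n}$ is smooth, and its tangent
space is the kernel of a surjection
$$\Hom_S(J,S/J)\oplus\Hom_S(I,S/I)\to\Hom_S(J,S/I).$$
The normal space is therefore $\Hom_S(J,S/I)$.

\para{2.2} Let $T_\lambda$ be the character of the tangent space at
$I_\lambda$. For $\mu\nearrow\lambda$, let $N_{\lambda,\mu}$ be that of the
normal space at $(I_\lambda,I_\mu)$. These characters have no constant term,
since the fixed points are isolated. We need the following form of the
well-known formulas for them.

\begin{lem}\label{L:char}
If $\mu\nearrow\lambda$ and $\chi=\chi_{\lambda/\mu}$, then
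$$N^*_{\lambda,\mu}-T^*_\lambda=-\chi^{-1}D_\lambda-qt,\qquad
N^*_{\lambda,\mu}-T^*_\mu=qt\chi D_\mu^*-qt.$$
\end{lem}

\begin{proof}
Suppose that $\mu=\lambda$ or $\mu\nearrow\lambda$, and put
$\delta=|\lambda|-|\mu|$. Let $E^i$ be the character of
$\Ext^i_S(S/I_\lambda,S/I_\mu)$. As $I_\lambda\subset I_\mu$, we have
$E^0=B_\mu$, and $E^1$ is the character of $\Hom_S(I_\lambda,S/I_\mu)$.
The space $\Hom_S(S/I_\mu,S/I_\lambda)$ is $S/I_\lambda$ if $\delta=0$, and
$(x,y)/I_\lambda$ if $\delta=1$. So $E^2=(B_\lambda^*-\delta)/qt$ by Serre
duality. The Koszul resolution of $\C$ and additivity give
$E^0-E^1+E^2=M^*B_\lambda^*B_\mu$. Hence
$$T^*_\lambda=B_\lambda^*+qtB_\lambda-MB_\lambda B_\lambda^*,\qquad
N^*_{\lambda,\mu}=B_\mu^*+qtB_\lambda-MB_\lambda B_\mu^*-qt.$$
Now subtract, using $B_\lambda=B_\mu+\chi$.
\end{proof}

\section{The convolution algebra}

\para{3.1} We extend scalars to $\Kb$ in all equivariant $K$-groups. By
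localization \cite[Chapter~5]{CG}, the classes $[I_\lambda]$ of the structure
sheaves of the fixed points form a basis of $\Lb_\Kb$, which is graded by
$|\lambda|$. Convolution identifies $K^T(\Hi_n\times\Hi_m)$ with the space of
linear maps $K^T(\Hi_m)\to K^T(\Hi_n)$. A class $\gamma$ acts by
\begin{equation}\label{E:loc}
\gamma\,[I_\mu]=\sum_\lambda
\frac{\gamma|_{(I_\lambda,I_\mu)}}{\Lambda(T_\lambda^*)}\,[I_\lambda].
\end{equation}
We may thus regard convolution algebras as subalgebras of $\End(\Lb_\Kb)$.

\para{3.2} By definition, $\Hb_\Kb$ is generated by the classes
$$\f_{1,l}=\prod_n\taut_{n+1,n}^{\,l},\qquad
\f_{-1,l}=\prod_n\taut_{n,n+1}^{\,l}\qquad(l\in\Z),$$
and by the exterior powers of $\taut_n$ and $\taut_n^*$, placed on the
diagonals $Z_{n,n}$. By Newton's formulas, the exterior powers may be replaced
by the Adams operations $\f_{0,l}=\prod_n\Psi_l(\taut_n)$, $l\neq0$.
As in \cite{SV}, we normalize these generators by
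$$\hb_{1,l}=t^{1/2}\f_{1,l-1},\qquad \hb_{-1,l}=-q^{1/2}\f_{-1,l},\qquad
\hb_{0,l}=\sgn(l)\,(\f_{0,l}-M_l^{-1}).$$
The following statement is \cite[Theorem~3.1]{SV}.

\begin{theo}\label{T:main}
The assignment $\ub_{i,l}\mapsto\hb_{i,l}$, for $(i,l)\in\Zb^*$ with
$|i|\leqslant1$, extends to a $\Kb$-algebra isomorphism
$\Omega:\U_c\to\Hb_\Kb$.
\end{theo}

\section{Proof of the isomorphism}

\para{4.1} The restriction of $\taut^{\,l}_{n+1,n}$ to $(I_\lambda,I_\mu)$ is
$\chi_{\lambda/\mu}^l\Lambda(N^*_{\lambda,\mu})$ if $\mu\nearrow\lambda$, and
zero otherwise. So \eqref{E:loc} and Lemma~\ref{L:char} give
\begin{equation}\label{E:h1}
\hb_{1,l}[I_\mu]=\sum_{\lambda:\,\mu\nearrow\lambda}
\chi_{\lambda/\mu}^l\,e^+_{\lambda/\mu}[I_\lambda],\qquad
\hb_{-1,l}[I_\lambda]=\sum_{\mu:\,\mu\nearrow\lambda}
\chi_{\lambda/\mu}^l\,e^-_{\lambda/\mu}[I_\mu],
\end{equation}
where, with $\chi=\chi_{\lambda/\mu}$,
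\begin{equation}\label{E:e}
e^+_{\lambda/\mu}=t^{1/2}\chi^{-1}\Lambda(-\chi^{-1}D_\lambda-qt),\qquad
e^-_{\lambda/\mu}=-q^{1/2}\Lambda(qt\chi D_\mu^*-qt).
\end{equation}
Since $\f_{0,l}$ multiplies $[I_\lambda]$ by $B_\lambda(q^l,t^l)$, we also have
\begin{equation}\label{E:h0}
\hb_{0,l}[I_\lambda]=-\sgn(l)\,\frac{D_\lambda(q^l,t^l)}{M_l}\,[I_\lambda].
\end{equation}
Consider the rational function
\begin{equation}\label{E:psi}
\psi_\lambda(z)=v\prod_{a\in A_\lambda}\frac{z-a/qt}{z-a}
\prod_{b\in R_\lambda}\frac{z-qtb}{z-b}.
\end{equation}

\begin{lem}\label{L:coeff}\leavevmode
\begin{enumerate}
\item[(a)] The coefficients $e^\pm_{\lambda/\mu}$ are units of $\Oc$.
\item[(b)] If $\sigma\nearrow\lambda\nearrow\pi$ and
$\sigma\nearrow\nu\nearrow\pi$ with $\lambda\neq\nu$, then
$e^+_{\pi/\lambda}\,e^-_{\pi/\nu}=e^+_{\nu/\sigma}\,e^-_{\lambda/\sigma}$.
\item[(c)] If $\mu\nearrow\lambda$ and $\chi=\chi_{\lambda/\mu}$, then
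$$\alpha_1e^+_{\lambda/\mu}e^-_{\lambda/\mu}
=\Res_{z=\chi}\psi_\mu(z)\frac{dz}{z}
=-\Res_{z=\chi}\psi_\lambda(z)\frac{dz}{z}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\chi\in R_\lambda\cap A_\mu$. By \eqref{E:D}, the two arguments of
$\Lambda$ in \eqref{E:e} are
$$\sum_{b\in R_\lambda\setminus\{\chi\}}\frac{qtb}{\chi}
-\sum_{a\in A_\lambda}\frac{a}{\chi},\qquad
\sum_{a\in A_\mu\setminus\{\chi\}}\frac{qt\chi}{a}
-\sum_{b\in R_\mu}\frac{\chi}{b}.$$
The contents involved are distinct, so none of these monomials reduces to $1$.

(b) Put $a=\chi_{\pi/\lambda}=\chi_{\nu/\sigma}$ and
$b=\chi_{\pi/\nu}=\chi_{\lambda/\sigma}$. The ratio of the two sides is
$\Lambda(X)$, where
$$X=-a^{-1}(D_\pi-D_\nu)+qtb\,(D_\nu-D_\sigma)^*=(M-qtM^*)\,b/a=0.$$

(c) Let $\kappa$ be either $\mu$ or $\lambda$. As $D_\lambda=D_\mu-M\chi$,
the two arguments of $\Lambda$ in \eqref{E:e} add up, in both cases, to
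$(qt\chi D_\kappa^*-\chi^{-1}D_\kappa+1)-q-t-qt$. Since
$\alpha_1=(1-qt)M/qt$, we get
\begin{equation}\label{E:ee}
\alpha_1e^+_{\lambda/\mu}e^-_{\lambda/\mu}
=-\frac{1}{v\chi}\,\Lambda(qt\chi D_\kappa^*-\chi^{-1}D_\kappa+1).
\end{equation}
On the other hand, \eqref{E:det} lets us rewrite \eqref{E:psi} as
$$\psi_\kappa(z)=-\frac{1}{vz}\prod_{a\in A_\kappa}\frac{1-qtz/a}{1-a/z}
\prod_{b\in R_\kappa}\frac{1-qtb/z}{1-z/b}.$$
Exactly one of these binomials vanishes at $z=\chi$. It is the denominator
$1-\chi/z$ if $\kappa=\mu$, and the denominator $1-z/\chi$ if
$\kappa=\lambda$. Deleting it and setting $z=\chi$ gives the right hand side
of \eqref{E:ee}. Finally, the quotient of $dz/z$ by this binomial has residue
$1$ in the first case and $-1$ in the second.
\end{proof}

\para{4.2} We can now check the only relations which we will need.

\begin{prop}\label{P:cross}
The operators $\hb_{i,l}$ satisfy the cross relations \eqref{E:R1} and
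\eqref{E:R2}. Moreover, $\Lb_\Kb$ is a simple $\Hb_\Kb$-module.
\end{prop}

\begin{proof}
By \eqref{E:h0} the $\hb_{0,k}$ are diagonal, and adding a box of weight $\chi$
increases the eigenvalue by $\sgn(k)\chi^k$. With \eqref{E:h1}, this gives
\eqref{E:R1}.

Consider the operator $\alpha_1[\hb_{-1,k},\hb_{1,l}]$. Its entry from
$\lambda$ to $\nu\neq\lambda$ has either no term, or two terms, passing through
$\lambda\cup\nu$ and $\lambda\cap\nu$. These cancel by Lemma~\ref{L:coeff}(b).
By Lemma~\ref{L:coeff}(c), its diagonal entry at $\lambda$ is the sum of the
residues of $z^{k+l}\psi_\lambda(z)\,dz/z$ away from $0$ and $\infty$. By the
residue theorem, this is the coefficient of $z^{-k-l}$ in
$\psi_\lambda^+-\psi_\lambda^-$, where $\psi_\lambda^+$ and $\psi_\lambda^-$
are the expansions of $\psi_\lambda$ at $\infty$ and at $0$. From \eqref{E:D},
\eqref{E:det} and \eqref{E:psi} we get
$$\psi^\pm_\lambda=v^{\pm1}\exp\Big(\sum_{n\geqslant1}(1-v^{\mp2n})\,
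D_\lambda(q^{\pm n},t^{\pm n})\,\frac{z^{\mp n}}{n}\Big).$$
By \eqref{E:alpha} and \eqref{E:h0}, this is the eigenvalue of
$v^{\pm1}\exp\big(\sum_{n\geqslant1}\alpha_n\hb_{0,\pm n}z^{\mp n}\big)$ on
$[I_\lambda]$. This proves \eqref{E:R2}.

The eigenvalues $-D_\lambda/M$ of $\hb_{0,1}$ are pairwise distinct, so a
nonzero submodule contains some $[I_\lambda]$. The coefficients $e^\pm$ are
nonzero, so by removing and adding boxes we see that it contains them all.
\end{proof}

\para{4.3} All the other relations of $\U_c$ follow without computation.

\begin{prop}\label{P:exist}
The assignment $\ub_{i,l}\mapsto\hb_{i,l}$ extends to a surjective
homomorphism of graded algebras $\Omega:\U_c\to\Hb_\Kb$.
\end{prop}

\begin{proof}
Let $\xi_l$ be the eigenvalue of $\hb_{0,l}$ on $[I_\emptyset]$, and take
$\Mb$ and $w$ as in Lemma~\ref{L:verma}. Let $F$ be the free algebra on symbols
$\ub_{i,l}$, where $(i,l)\in\Zb^*$ and $|i|\leqslant1$. It surjects onto
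$\Hb_\Kb$, and also onto $\U_c$ by Lemma~\ref{L:split}. Consider the graded
$F$-module $\Lb_\Kb\oplus\Mb$. The cross relations hold on it. The vector
$w'=([I_\emptyset],w)$ is killed by the $\ub_{-1,l}$, and it is an eigenvector
of the $\ub_{0,l}$.

Let $\Gamma$ be the span of the vectors $\ub_{1,l_1}\cdots\ub_{1,l_n}w'$,
$n\geqslant0$. By induction on $n$, relation \eqref{E:R1} shows that $\Gamma$
is stable under the $\ub_{0,l}$, and then \eqref{E:R2} shows that it is stable
under the $\ub_{-1,l}$. So $\Gamma=Fw'$, and its part of degree $0$ is the line
$\Kb w'$. Since $w\neq0$, the submodule $\Gamma\cap\Lb_\Kb$ does not contain
$[I_\emptyset]$. As $\Lb_\Kb$ is simple, this submodule is zero.

The projection $\Gamma\to\Mb$ is therefore an isomorphism, while the projection
$\Gamma\to\Lb_\Kb$ is onto. Thus $\Lb_\Kb$ is a quotient of the $F$-module
$\Mb$, and the action of $F$ on it factors through $\U_c$.
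\end{proof}

\para{4.4} To prove that $\Omega$ is injective, we reduce modulo $v-1$. Let
$\Lb_\Oc=\bigoplus_\lambda\Oc[I_\lambda]$ and
$\bar\Lb=\Lb_\Oc\otimes_\Oc\kb$. The $\hb_{i,l}$ preserve $\Lb_\Oc$, by
Lemma~\ref{L:coeff}(a) and \eqref{E:h0}. By Lemma~\ref{L:split} and induction,
so does every $\Omega(\ub_\z)$. Let $\bar\ub_\z$ be the induced operator on
$\bar\Lb$. With $\z=\x+\y$ as in that lemma, we have
\begin{equation}\label{E:bracket}
\bar\ub_\z=\bar\beta_\z\,[\bar\ub_\y,\bar\ub_\x],\qquad\bar\beta_\z\neq0.
\end{equation}

\begin{lem}\label{L:rescale}
There is a basis $|\lambda\rangle=g_\lambda[I_\lambda]$ of $\bar\Lb$, with
$g_\lambda\in\kb^\times$, such that
$$\bar\ub_{1,l}|\mu\rangle=\sum_{\lambda:\,\mu\nearrow\lambda}
\bar\chi_{\lambda/\mu}^{\,l}|\lambda\rangle,\qquad
\bar\ub_{-1,l}|\lambda\rangle=-\bar M^{-1}\sum_{\mu:\,\mu\nearrow\lambda}
\bar\chi_{\lambda/\mu}^{\,l}|\mu\rangle.$$
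\end{lem}

\begin{proof}
By \eqref{E:psi}, the first residue in Lemma~\ref{L:coeff}(c) is $v-v^{-1}$
times a product of fractions which all reduce to $1$. Since
$(v-v^{-1})/\alpha_1=-v/M$, we get
$\bar e^+_{\lambda/\mu}\bar e^-_{\lambda/\mu}=-\bar M^{-1}$.
Lemma~\ref{L:coeff}(b) then becomes
$\bar e^+_{\pi/\lambda}\bar e^+_{\lambda/\sigma}
=\bar e^+_{\pi/\nu}\bar e^+_{\nu/\sigma}$.
So we may set $g_\emptyset=1$ and, inductively,
$g_\pi=\bar e^+_{\pi/\lambda}g_\lambda$ for any $\lambda\nearrow\pi$: two
choices $\lambda,\nu$ give the same value, as one sees by taking
$\sigma=\lambda\cap\nu$. The formulas now follow from \eqref{E:h1}.
\end{proof}

\para{4.5} Let $V$ be the $\kb$-vector space with basis $\varepsilon_j$,
$j\in\Z$. For $(r,d)\in\Z^2$ define an operator on $V$ by
$E_{r,d}\,\varepsilon_j=q^{dj}\varepsilon_{j+r}$. Then
\begin{equation}\label{E:torus}
E_{r,d}\,E_{r',d'}=q^{dr'}E_{r+r',d+d'}.
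\end{equation}
In particular, $[E_\y,E_\x]$ is a nonzero multiple of $E_{\x+\y}$ whenever
$\x,\y$ are not collinear.

Fix $N\geqslant1$. We embed $\bar\Lb$ in $V^{\otimes N}\otimes\bar\Lb$ by
$$|\lambda\rangle\mapsto\varepsilon_{j_1}\otimes\dots\otimes\varepsilon_{j_N}
\otimes|\lambda_{N+1},\lambda_{N+2},\dots\rangle,\qquad j_i=\lambda_i-i+1.$$
Let $E_\x^{(i)}$ be $E_\x$ acting on the $i$-th factor. We call $\lambda$
\emph{$m$-sparse} if $\lambda_i-\lambda_{i+1}\geqslant m$ for
$1\leqslant i\leqslant N$.

\begin{lem}\label{L:sparse}
For each $\z=(r,d)\in\Zb^*$ there are a scalar $\gamma_\z\in\kb^\times$ and an
operator $\rho_\z$ on the last tensor factor such that $\bar\ub_\z$ agrees with
$$U_\z=\gamma_\z\big(E_\z^{(1)}+\dots+E_\z^{(N)}\big)+\rho_\z$$
on $|\lambda\rangle$, for every $|r|$-sparse $\lambda$.
\end{lem}

\begin{proof}
Row $i$ contributes $(q^{dj_i}-q^{d(1-i)})/(q^d-1)$ to the reduction of
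$B_\lambda(q^d,t^d)$. This gives the case $r=0$, with
$\gamma_{0,d}=\sgn(d)/(q^d-1)$.

If $\lambda$ is $1$-sparse, each row $i\leqslant N$ has an addable box of
content $j_i$ and a removable box of content $j_i-1$. The other addable and
removable boxes are those of $(\lambda_{N+1},\lambda_{N+2},\dots)$, with
contents lowered by $N$. So Lemma~\ref{L:rescale} gives the cases $r=\pm1$,
with $\gamma_{1,d}=1$ and $\gamma_{-1,d}=-q^{-d}\bar M^{-1}$.

By \eqref{E:bracket}, any $\bar\ub_{r,d}$ acts by adding, or by removing,
$|r|$ boxes. Hence it takes an $(m+|r|)$-sparse partition to a combination of
$m$-sparse ones. For $|r|\geqslant2$ it follows by induction that $\bar\ub_\z$
agrees with $\bar\beta_\z[U_\y,U_\x]$ on $|r|$-sparse partitions. This
commutator has the required form, by \eqref{E:torus} and because operators on
different tensor factors commute.
\end{proof}

\para{4.6} Since the ordered monomials span $\U_c$, the next proposition
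completes the proof of Theorem~\ref{T:main}.

\begin{prop}
The ordered monomials act on $\Lb_\Kb$ by linearly independent operators.
\end{prop}

\begin{proof}
Suppose not. Scale a linear relation so that its coefficients lie in $\Oc$ and
one of them is a unit. Reducing it, we get a nontrivial relation over $\kb$
among ordered monomials in the $\bar\ub_\x$. Let
$\bar\ub_{\x_1}\cdots\bar\ub_{\x_N}$ be a monomial of maximal length occurring
in it, with coefficient $a\neq0$. Clearly $N\geqslant1$. We apply Section~4.5
with this $N$.

Replace each $\bar\ub_\x$ in the relation by $U_\x$. Expand the products by
assigning each $U_\x$ to one of the $N+1$ tensor factors. By \eqref{E:torus},
the result is a finite sum
$$U=\sum_{\y_1,\dots,\y_N\in\Z^2}
E_{\y_1}\otimes\dots\otimes E_{\y_N}\otimes C_{\y_1,\dots,\y_N},
\qquad C_{\y_1,\dots,\y_N}\in\End(\bar\Lb),$$
where $\y_i$ is the sum of the indices assigned to the $i$-th factor.

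By Lemma~\ref{L:sparse}, $U$ kills all sufficiently sparse partitions. So it
kills $\varepsilon_{j_1}\otimes\dots\otimes\varepsilon_{j_N}\otimes
|\emptyset\rangle$ as soon as $j_N$ and all $j_i-j_{i+1}$ are large. For such
$j_1,\dots,j_N$ and any $r_1,\dots,r_N$, this gives
$$\sum_{d_1,\dots,d_N}q^{d_1j_1+\dots+d_Nj_N}\,
C_{(r_1,d_1),\dots,(r_N,d_N)}|\emptyset\rangle=0.$$
A Laurent polynomial vanishing at all these points $(q^{j_1},\dots,q^{j_N})$
is zero, as one sees by varying $j_1$, then $j_2$, and so on. Thus every
$C_{\y_1,\dots,\y_N}$ kills $|\emptyset\rangle$.

Now consider $C_{\x_1,\dots,\x_N}$. The $\x_i$ are nonzero, so a term
contributing to it assigns at least one index to each of the first $N$ factors.
No monomial has length greater than $N$. Hence each of these factors receives
exactly one index, the last factor receives none, and the monomial is
$\bar\ub_{\x_1}\cdots\bar\ub_{\x_N}$. Therefore $C_{\x_1,\dots,\x_N}$ is the
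scalar $n\,a\,\gamma_{\x_1}\cdots\gamma_{\x_N}$, where $n$ is the number of
permutations fixing $(\x_1,\dots,\x_N)$. This scalar is nonzero, which is a
contradiction.
\end{proof}

\section{The standard representation}

\para{5.1} Let $\widetilde H_\lambda$ be the modified Macdonald polynomial.
Up to a nonzero scalar, it is the image of $P_\lambda(q,t^{-1})$ under the
substitution $p_l\mapsto p_l/(1-t^{-l})$. Write
$\partial_l=\partial/\partial p_l$, and define operators $\eta_k$ on
$\Sym_\Kb$ by
$$\sum_{k\in\Z}\eta_kz^k=\exp\Big(-\sum_{l\geqslant1}\frac{p_l}{l}z^l\Big)
\exp\Big(\sum_{l\geqslant1}M_lz^{-l}\partial_l\Big).$$
Macdonald's eigenvalue equation takes the following form, see
\cite[Theorem~1.2]{GHT}:
\begin{equation}\label{E:mac}
\eta_0\widetilde H_\lambda=(1-MB_\lambda)\widetilde H_\lambda
=D_\lambda\widetilde H_\lambda.
\end{equation}

\begin{prop}\label{P:fock}
There is an isomorphism $\Lb_\Kb\simeq\Sym_\Kb$ under which
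\begin{equation}\label{E:heis}
\ub_{l,0}=p_l/M_l,\qquad\ub_{-l,0}=-l\,v^l\,\partial_l\qquad(l\geqslant1),
\end{equation}
and $[I_\lambda]$ is a nonzero multiple of $\widetilde H_\lambda$.
\end{prop}

\begin{proof}
By relation (i), the $\ub_{\pm l,0}$ commute, except that
$[\ub_{-l,0},\ub_{l,0}]=-lv^l/M_l$. The $\ub_{-l,0}$ kill $[I_\emptyset]$ for
degree reasons. So the graded map
$$\Sym_\Kb\to\Lb_\Kb,\qquad p_{l_1}\cdots p_{l_n}\mapsto
(M_{l_1}\ub_{l_1,0})\cdots(M_{l_n}\ub_{l_n,0})[I_\emptyset]$$
intertwines the two sides of \eqref{E:heis}. Its kernel is stable under the
$\partial_l$ and does not contain $1$, so it is zero. Both spaces have the same
dimension in each degree. Thus the map is bijective, and we use it to identify
them.

Relation (ii), with $\x=(k,1)$ and $\y=(\pm l,0)$, reads
$$[\ub_{\pm l,0},\ub_{k,1}]=\mp\,v^{(|k|+l-|k\pm l|)/2}\,\ub_{k\pm l,1}.$$
So the operators $w_k=v^{(k-|k|)/2}\ub_{k,1}$ satisfy
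$$[\ub_{l,0},w_k]=-w_{k+l},\qquad[\ub_{-l,0},w_k]=v^lw_{k-l}.$$
By \eqref{E:heis}, the $\eta_k$ satisfy the same equations. Hence the span
$\mathcal X$ of the operators $X_k=Mw_k+\eta_k$ is stable under commutators
with the $p_l$ and the $\partial_l$.

The operator $X_k$ has degree $k$, and $X_0(1)=0$ by \eqref{E:h0}. So the
elements of $\mathcal X(1)$ have no constant term. This space is stable under
the $\partial_l$, hence it is zero. The common kernel of $\mathcal X$ therefore
contains $1$, and it is stable under the $p_l$. Thus $\mathcal X=0$.

In particular $\eta_0=-M\ub_{0,1}$, so
$\eta_0[I_\lambda]=D_\lambda[I_\lambda]$. The $D_\lambda$ are pairwise
distinct, and we conclude by \eqref{E:mac}.
\end{proof}

\para{5.2} Compose the isomorphism of Proposition~\ref{P:fock} with the
substitution
$$p_l\mapsto(-1)^{l-1}t^{l/2}(1-t^l)\,p_l.$$
It sends $p_l/(1-t^{-l})$ to $(-t^{3/2})^lp_l$, and hence
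$\widetilde H_\lambda$ to a multiple of $P_\lambda(q,t^{-1})$. It turns
\eqref{E:heis} into the formulas of Theorem~\ref{T:intro}(b). The proof of
Theorem~\ref{T:intro} is complete.

\begin{rem}
The elements $\ub_{\pm1,0}$ and $\ub_{0,l}$ generate $\U_c$, and in
Theorem~\ref{T:intro}(b) they act exactly as in the standard representation of
\cite[Section~4.7]{SV}. The formulas printed there for $\ub_{\pm l,0}$ differ
from ours by the sign $(-1)^{l-1}$. They are recovered by applying the
involution $p_l\mapsto(-1)^{l-1}p_l$, which must then be applied to the
eigenvectors $P_\lambda(q,t^{-1})$ as well.
\end{rem}

\end{document}
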